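\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Fast Activation\\ in the Heavy-tailed Frog Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the frog model on the torus $\T_L^d$ with a symmetric jump kernel $Q(x,y)\asymp|x-y|^{-(d+\alpha)}$. For $d\ge2$, Angel, Hermon and Shi proved that particles with a large fixed lifespan activate any prescribed fraction of the torus, and that immortal particles activate all of it, within time $(\log L)^{\Delta+o(1)}$ if $\alpha<d$ and $O(L)$ if $\alpha\ge d$. Here $\Delta^{-1}=\log_2(2d/(d+\alpha))$.

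We give a short, self-contained proof. Each particle is used only to cover one small cube, which turns the model into an independent directed percolation. For $\alpha<d$ the proof gives the bound $O((\log L)^\Delta)$, with no loss in the exponent, and it also works in dimension one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \textbf{frog model} describes an infection carried by random walkers. Every vertex initially holds a Poisson$(\lambda)$ number of sleeping particles. They wake up when their vertex is first visited, and each then walks for $\ell$ steps, where $\ell$ is the \textbf{lifespan}. The process is started at the origin, where an extra \textbf{planted particle} is placed.

For simple random walks with infinite lifespan, the visited region grows linearly \cite{AMP}. Benjamini, Fontes, Hermon and Machado \cite{BFHM} showed that on a torus a large constant lifespan suffices to activate a positive fraction of the vertices. Angel, Hermon and Shi \cite{AHS} extended that method to walks with power-law jumps and combined it with Biskup's analysis of long-range percolation \cite{B11}. In this way they proved Benjamini's conjecture that sufficiently heavy tails make the activation time polylogarithmic in the distance.

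The main obstacle is dependence, since a single particle wakes up many vertices. In \cite{AHS} this is handled by an exploration process inside boxes, driven by estimates on the range of the walk. The purpose of this paper is to show that the obstacle can be avoided. A walk that runs long enough covers some cube of side $r$ completely. We record one such cube for each particle and discard the rest of its trajectory. The resulting edges between cubes are independent by Poisson thinning, and each cube emits of order $\lambda r^d$ of them. The price is a very long lifespan, which the theorem allows.

\medskip
\textbf{Notation.}
\begin{itemize}
\item[-] $\T_L^d=\Z^d/L\Z^d$, the origin is $o$, and $|\cdot|$ is the $\ell^\infty$-norm. A \textbf{cube of side $j$} is a translate of $\{0,\dots,j-1\}^d$.
\item[-] $\AT(x)$ is the first time an active particle visits $x$, and $\cA(t)=\{x:\AT(x)\le t\}$.
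\item[-] $\P_L^+$ is the law of the model on $\T_L^d$ with the planted particle.
\item[-] An event holds \textbf{with high probability} (w.h.p.) if its probability tends to $1$ as the side of the ambient torus or cube tends to infinity.
\item[-] Positive constants $c,C$ may change from line to line and never depend on $L$. We write $f_1\gg f_2$ when $f_1/f_2\to\infty$.
\end{itemize}

\section{Main Results}

Fix $\lambda,\alpha>0$ and put $s=d+\alpha$. Let $Q$ be a symmetric, translation-invariant transition kernel on $\Z^d$ such that, for some $K$,
\begin{equation}\label{eq:Q}
K^{-1}|x-y|^{-s}\le Q(x,y)\le K|x-y|^{-s}\qquad(x\ne y).
\end{equation}
Particles on $\T_L^d$ follow the projection of the discrete-time $Q$-walk. We assume throughout that we are in one of the two cases below, and set
\[
g(L)=\begin{cases}(\log L)^\Delta&\text{if } d\ge1\text{ and }\alpha<d,\\ L&\text{if } d\ge2\text{ and }\alpha\ge d.\end{cases}
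\]
In the first case, $\kappa=2d/s\in(1,2)$ and $\Delta=1/\log_2\kappa>1$.

\begin{theorem}\label{thm:finite}
Suppose that the lifespan $\ell_o$ of the planted particle tends to infinity with $L$. For every $\rho\in(0,1)$ there are constants $C$ and $\ell_1$ such that, for every lifespan $\ell\ge\ell_1$,
\[
\lim_{L\to\infty}\P_L^+\big(|\cA(Cg(L))|\ge\rho L^d\big)=1.
\]
\end{theorem}

This contains both parts of \cite[Theorem 2.1]{AHS}, which assumes $d\ge2$ and has $(\log L)^{\Delta+\eps}$ in place of $C(\log L)^\Delta$.

The proof has three steps. Section~\ref{sec:reduction} finds an independent directed percolation inside the frog model. Section~\ref{sec:core} finds a dense set of small diameter in that percolation, by one induction if $\alpha<d$ and by a Peierls argument if $\alpha\ge d$. Section~\ref{sec:finite} lets the planted particle reach this set. There is no exploration process and no estimate on the range. The theorems on heat kernels, stochastic domination and supercritical percolation quoted in \cite{AHS} are not needed, and the case $\alpha<d$ uses no nearest-neighbor percolation.

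The second step follows established ideas. Merging dense clusters from one scale to the next goes back to Newman and Schulman \cite{NS}. Doubling the distance while the scale grows from $n$ to about $n^\kappa$ is the mechanism identified by Biskup \cite{B04,B11}, and our nice boxes are a variant of those in \cite{B11,AHS}. For long-range percolation, the error in the exponent was removed by Biskup and Lin \cite{BL}.

The same construction handles immortal particles, and gives \cite[Theorem 2.3]{AHS} with the same two improvements.

\begin{theorem}\label{thm:infinite}
If all lifespans are infinite, there is a constant $C$ such that
\[
\lim_{L\to\infty}\P_L^+\big(\cA(Cg(L))=\T_L^d\big)=1.
\]
\end{theorem}

For fixed lifespan, $(\log L)^\Delta$ is also the order of the lower bound in \cite[Theorem 2.4]{AHS}. That bound is not used above. We include its proof so that both sides of the polylogarithmic estimate appear here.

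\begin{theorem}\label{thm:lower}
Let $\alpha<d$ and $\ell<\infty$, and consider the model on $\Z^d$ without the planted particle. There is $c>0$ such that, almost surely, $\cA(c(\log L)^\Delta)\subseteq[-\sqrt L,\sqrt L]^d$ for all large $L$.
\end{theorem}

The linear lower bound for $\alpha>d$ and the asymptotics of the cover lifespan are separate results of \cite{AHS}, which we do not treat.

\section{Preliminaries}

\subsection{The Frog Model and Activation Time}

Give every particle an independent infinite trajectory in advance. If $x$ is activated by time $t$, and a particle born at $x$ is at $y$ after $i\le\ell$ steps, then $y$ is activated by time $t+i$. Discarding particles or shortening lifespans can only delay activation.

By \textbf{Poisson thinning} we mean that if the particles independently receive one label each, then the numbers of particles with a given birthplace and label are independent Poisson variables.

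A cube of side at most $L$ in $\Z^d$ projects injectively to $\T_L^d$. We may therefore obtain the planted particle, and the particles born in the image of the cube, by projecting the corresponding particles on $\Z^d$. Each of their visits on $\Z^d$ then projects to a visit on the torus.

\subsection{Heavy-Tailed Random Walks}

By \eqref{eq:Q}, every finite string of nearest-neighbor steps has positive probability, so it eventually occurs among the increments of the walk. Consequently,
\begin{equation}\label{eq:cover}
\text{for every $j$, the walk almost surely covers some cube of side $j$ in finite time.}
\end{equation}
We also need the following standard bounds, which are proved in Appendix~\ref{app:heat}.

\begin{lemma}\label{lem:heat}
Let $p_t(y)=Q^{2t}(o,y)$. There are $c_0,C>0$, depending only on $Q$, such that:
\begin{itemize}
\item[(i)] $p_1(y)\ge c_0(1+|y|)^{-s}$ for all $y$;
\item[(ii)] for every large $h$ there is $t\ge1$ with $p_t(y)\ge c_0h^{-d}$ for all $|y|\le h$;
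\item[(iii)] $p_t(o)\le C/t$ for all $t\ge1$.
\end{itemize}
\end{lemma}

\section{Upper Bounds on Activation Time}

\subsection{Independent Percolation on a Renormalized Lattice}\label{sec:reduction}

Partition $\Z^d$ into the \textbf{tiles} $T_u=ru+\{0,\dots,r-1\}^d$, $u\in\Z^d$.

\begin{proposition}\label{prop:reduction}
For every $b>0$ there are $r$ and $\beta>0$ with the following property. For every large $n$, there are a constant $\ell_1$ and a random directed graph on $\Z^d$ (loops allowed), built from the non-planted particles on $\Z^d$, such that:
\begin{itemize}
\item[(a)] if the edge $u\Rightarrow v$ is present, then some particle born in $T_u$ visits all of $T_v$ within $\ell_1$ steps;
\item[(b)] the edges are independent, and $u\Rightarrow v$ is absent with probability $e^{-J(v-u)}$, where
\[
J(w)\ge bn^{-d}\ \text{ for }|w|\le2n,\qquad J(w)\ge\beta|w|^{-s}\ \text{ for }w\ne o.
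\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose $r$ with $\lambda c_0(r/3)^d\ge4b$. For a walk started at $o$, let $\sigma$ be the first time it has covered a cube of side $2r+1$, and let $Y$ be the center of that cube, with ties broken lexicographically. By \eqref{eq:cover} there is $R$ such that $\max(\sigma,|Y|)\le R$ with probability at least $1/2$. Let $t_n$ be the time given by Lemma~\ref{lem:heat}(ii) for $h=3rn$.

Each particle, with trajectory $X$, chooses $t\in\{1,t_n\}$ by an independent fair coin. Compute $(\sigma,Y)$ for the walk $(X_{2t+i}-X_{2t})_{i\ge0}$. If $\max(\sigma,|Y|)\le R$, call $X_{2t}+Y$ the \textbf{target} of the particle; otherwise it has no target. Draw $u\Rightarrow v$ if some particle born in $T_u$ has its target in $T_v$. The covered cube contains the tile of the target, so (a) holds with $\ell_1=2t_n+R$.

A particle has at most one target. By Poisson thinning the edges are independent, and $J(v-u)$ is the mean number of particles born in $T_u$ with target in $T_v$. Since $(\sigma,Y)$ is independent of $(t,X_{2t})$, for each $t\in\{1,t_n\}$ we have
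\[
J(v-u)\ge\frac\lambda4\sum_{x\in T_u}\sum_{y\in T_v}\min_{|z|\le R}p_t(y-x-z).
\]
Here $|y-x-z|\le r|v-u|+r+R$. With $t=1$, Lemma~\ref{lem:heat}(i) gives the second bound in (b), with $\beta$ independent of $n$. If $|v-u|\le2n$ and $n$ is large, then $|y-x-z|\le3rn$, and $t=t_n$ gives
\[
J(v-u)\ge\frac\lambda4\,r^{2d}c_0(3rn)^{-d}\ge bn^{-d}.\qedhere
\]
\end{proof}

\subsection{From Percolation to a Quickly Connected Set}\label{sec:core}

This subsection concerns only the graph of Proposition~\ref{prop:reduction}. Fix $\eta\in(0,1/10)$ and take $b=3/\eta^2$, which determines $r$ and $\beta$. Then take $n$ large in terms of all these constants, and put $N=n^d$. The lifespan $\ell_1$ is determined last.

\begin{proposition}\label{prop:core}
For large $M$ there are integers $M'\le M$, with $M'/M\to1$, such that every cube $\Lambda$ of side $M'$ has a random subset $S$, determined by the edges, with the following properties as $M\to\infty$.
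\begin{itemize}
\item[(a)] W.h.p., $|S|\ge(1-4\eta)|\Lambda|$, and every vertex of $S$ is joined to every other by a directed path in $\Lambda$ of length at most $Cg(M)$.
\item[(b)] For every $\delta>0$ there is $j$ such that $\P(H\cap S=\emptyset)\le\delta+o(1)$, uniformly over cubes $H\subseteq\Lambda$ of side $j$.
\end{itemize}
\end{proposition}

Partition $\Z^d$ into \textbf{blocks} of side $n$, aligned with a corner of $\Lambda$. Call a block $B$ \textbf{open} if there is an edge from $U$ to $U'$ whenever $|U|,|U'|\ge\eta N$, $U\subseteq B$, and $U'$ lies in $B$ or in one of its $2d$ neighboring blocks. Properties of this kind are a familiar tool for random directed graphs; see for example \cite{BKS}.

\begin{lemma}\label{lem:block}
Blocks are open independently, with a common probability of at least $1-e^{-N}$. The graph induced on an open block has a strongly connected component with at least $(1-2\eta)N$ vertices.
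\end{lemma}

\begin{proof}
Whether $B$ is open depends only on the edges starting in $B$. By a union bound over $U$ and $U'$, it fails to be open with probability at most $(2d+1)4^Ne^{-b\eta^2N}\le e^{-N}$.

List the vertices of $B$ one strongly connected component at a time, so that no edge leads from a component to an earlier one. If $B$ is open, some edge leads from the last $\lceil\eta N\rceil$ vertices to the first $\lceil\eta N\rceil$. Its endpoints must lie in the same component, which then contains every vertex listed between them.
\end{proof}

A block has at most one component of this size. When it exists, we call it the \textbf{core} of the block. Its diameter is less than $N$.

\begin{proof}[Proof of Proposition~\ref{prop:core} for $\alpha<d$]
\emph{Scales.} Let $n_0=n$ and
\[
n_{k+1}=m_kn_k,\qquad m_k=\big\lfloor n_k^{\kappa-1}/(\log n_k)^2\big\rfloor,\qquad\eps_k=(\log n_k)^{-1/2}.
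\]
Stop at the first index $k_1$ with $M\le n_{k_1}^\kappa/\log n_{k_1}$. At this index use $m_{k_1}=\lfloor M/n_{k_1}\rfloor$ instead, and put $M'=n_{k_1+1}$. Minimality of $k_1$ gives $M>n_{k_1}\log n_{k_1-1}\ge\frac12n_{k_1}\log n_{k_1}$. Hence $M'/M\to1$, and for all $k\le k_1$,
\begin{equation}\label{eq:scales}
\tfrac13\log n_k\le m_k\le n_k,\qquad n_k^{2d}/n_{k+1}^s\ge(\log n_k)^s.
\end{equation}
For $k<k_1$ we have $\log n_{k+1}\ge\kappa(1-\eps_k)\log n_k$. Thus $\eps_k$ decays geometrically, and $\sum_k\eps_k\le\eta$ because $n$ is large. The same inequality now gives $\log n_{k_1}\ge(1-\eta)\kappa^{k_1}\log n\ge\kappa^{k_1}$. Since $\kappa^\Delta=2$,
\begin{equation}\label{eq:depth}
2^{k_1}\le(\log M)^\Delta.
\end{equation}

\emph{Cores.} Partition $\Lambda$ into \textbf{$k$-boxes} of side $n_k$, so that a $(k+1)$-box has $N_k=m_k^d$ children. A $0$-box is a block, and is \textbf{nice} if it has a core. Inductively, a child of a $(k+1)$-box is \textbf{retained} if it is nice and its core sends an edge to the core of every other nice child. The $(k+1)$-box is \textbf{nice} if fewer than $\eps_kN_k$ of its children are not retained. Its \textbf{core} is then the union of the cores of its retained children.

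Whether a box is nice, and its core, depend only on the edges inside it. Every core fills at least a fraction $(1-2\eta)\prod_k(1-\eps_k)\ge1-3\eta\ge1/2$ of its box. Moreover,
\begin{equation}\label{eq:dist}
\parbox{0.82\textwidth}{each vertex in the core of a nice $(k+1)$-box reaches each vertex in the core of any nice child by a path in the box of length less than $2^{k+1}N$.}
\end{equation}
Indeed, by induction the cores of the children have diameter at most $2^kN-1$, and we need only cross two of them and one edge between them.

\emph{Probabilities.} Let $a_k$ be the probability that a $k$-box is not nice. We prove by induction that
\begin{equation}\label{eq:rec}
a_k\le\eps_k/20\quad\text{and}\quad a_{k+1}\le e^{-\eps_kN_k}\qquad(0\le k\le k_1).
\end{equation}
Lemma~\ref{lem:block} gives $a_0\le\eps_0/20$. Suppose that $a_k\le\eps_k/20$, and condition on the edges inside each child of a $(k+1)$-box. The children are then retained independently, since this is decided by their outgoing edges. By \eqref{eq:scales} and $s>1$, a nice child fails to be retained with conditional probability at most
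\[
N_k\exp\Big(-\frac{\beta n_k^{2d}}{4n_{k+1}^s}\Big)\le n_k^d\exp\Big(-\frac\beta4(\log n_k)^s\Big)\le\frac{\eps_k}{20}.
\]
The children are also nice independently. So the probability that none of $i$ given children is retained is at most $(\eps_k/10)^i$. Taking $i=\lceil\eps_kN_k\rceil$,
\[
a_{k+1}\le\binom{N_k}{i}\Big(\frac{\eps_k}{10}\Big)^i\le\Big(\frac e{10}\Big)^i\le e^{-\eps_kN_k}.
\]
By \eqref{eq:scales} this is at most $\exp(-\frac13\sqrt{\log n_k})\le\eps_{k+1}/20$, which proves \eqref{eq:rec}.

In particular, $\Lambda$ is nice w.h.p. Let $S$ be its core, or $S=\emptyset$ if $\Lambda$ is not nice. Part (a) follows from \eqref{eq:depth} and \eqref{eq:dist}. For (b), fix $k$. A cube of side $2n_k$ in $\Lambda$ contains a $k$-box. This box meets $S$ if $\Lambda$ is nice and the box and all its ancestors below $\Lambda$ are retained. That fails with probability at most $\sum_{i\ge k}\eps_i+o(1)\le C\eps_k+o(1)$, and $C\eps_k\le\delta$ for large $k$.
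\end{proof}

For the other case we use a standard Peierls estimate, proved in Appendix~\ref{app:perc}.

\begin{lemma}\label{lem:peierls}
Let $d\ge2$, and let the sites of $\Z^d$ be closed independently with a probability $q$ that is small enough in terms of $d$ and $\eta$. For a cube $V$ of side $m$, there are a random set $\Gamma\subseteq V$ and an event $E$, with $\P(E)\to1$ as $m\to\infty$, such that:
\begin{itemize}
\item[(i)] on $E$, we have $|\Gamma|\ge(1-2\eta)m^d$, and any two sites of $\Gamma$ are joined by an open nearest-neighbor path in $V$ with at most $Cm$ sites;
\item[(ii)] $\P(E\cap\{H\cap\Gamma=\emptyset\})\le\eta^j$ for every cube $H\subseteq V$ of side $j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:core} for $\alpha\ge d\ge2$]
Put $m=\lfloor M/n\rfloor$ and $M'=mn$. By Lemma~\ref{lem:block}, Lemma~\ref{lem:peierls} applies to the blocks of $\Lambda$. On $E$, let $S$ be the union of the cores of the blocks in $\Gamma$, and otherwise let $S=\emptyset$. The cores of neighboring open blocks are joined by edges in both directions. An open path of $i$ blocks therefore yields directed paths of length at most $iN$, and (a) follows from (i). A cube of side $(j+1)n$ contains a cube of $j^d$ blocks, so (b) follows from (ii).
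\end{proof}

\subsection{Activation Under Finite Lifespan}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose $\eta$ with $1-4\eta>\rho$, and let $M=\lfloor L/r\rfloor$. Let $\Lambda$ be any cube of side $M'$ such that the distance from $o$ to $\Z^d\setminus\Lambda$ tends to infinity. Its tiles form a cube of side $rM'\le L$, which we project to the torus. By Proposition~\ref{prop:reduction}(a), if $u\Rightarrow v$ in $\Lambda$ and all of $T_u$ is activated by time $t$, then all of $T_v$ is activated by time $t+\ell_1$.

Fix $\delta>0$ and take $j$ from Proposition~\ref{prop:core}(b). By \eqref{eq:cover}, there is an almost surely finite first time $\sigma'$ at which the planted walk on $\Z^d$ has covered $\bigcup_{u\in H}T_u$ for some cube $H$ of side $j$. The pair $(\sigma',H)$ is independent of the edges, and its law does not depend on $L$. So w.h.p.\ $\sigma'\le\min(\ell_o,g(L))$ and $H\subseteq\Lambda$, and with probability at least $1-\delta-o(1)$ the cube $H$ also meets $S$. Since $\delta$ is arbitrary, w.h.p.\ some tile indexed by $S$ is fully activated by time $g(L)$. Proposition~\ref{prop:core}(a) then shows that w.h.p.
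\begin{equation}\label{eq:active}
\bigcup_{u\in S}T_u\subseteq\cA(Cg(L)),
\end{equation}
and that this union has at least $(1-4\eta)(rM')^d\ge\rho L^d$ vertices.
\end{proof}

\subsection{Activation Under Infinite Lifespan}

As in \cite{BFHM,AHS}, half of the particles activate a well-spread set, and the other half visit the remaining vertices from there. Let $\mathbf P_x$ be the law of a walk $X$ on $\T_L^d$ started at $x$, and let $\tau_y$ be its hitting time of $y$.

\begin{lemma}\label{lem:sweep}
Let $h,t\ge2$ be integers bounded by a fixed power of $\log L$. Suppose that $A\subseteq\T_L^d$ has at least $\gamma h^d$ points within distance $h$ of every vertex. Then, for large $L$ and all $y$,
\begin{equation}\label{eq:sweep}
\sum_{x\in A}\mathbf P_x(\tau_y\le4t)\ge c\gamma\min(1,th^{-\alpha})\,\frac t{\log t}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, the sum is the expected number of points of $A$ visited within $4t$ steps by a walk from $y$. By Lemma~\ref{lem:heat}(i), we may sample each double step so that, with probability $ch^{-\alpha}$, it is drawn uniformly from $[-h,h]^d\cap\Z^d$. One of the first $t$ double steps is of this kind with probability at least $c\min(1,th^{-\alpha})$. Conditioning on all the other double steps, we obtain
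\[
\mathbf P_y(X_{2t}+z\in A)\ge c\gamma\min(1,th^{-\alpha})\qquad\text{for every }z.
\]
The set $\mathcal R=\{X_{2t+2i}-X_{2t}:1\le i\le t\}$ is independent of $X_{2t}$, so it remains to show that $\E|\mathcal R|\ge ct/\log t$.

A return on the torus after $2k\le2t$ steps requires either a return on $\Z^d$ or a step of length at least $L/(2t)$. By Lemma~\ref{lem:heat}(iii), it has probability at most $C/k+Ct(t/L)^\alpha\le C'/k$. So the number $Z$ of pairs $(i,i')\in\{1,\dots,t\}^2$ with $X_{2t+2i}=X_{2t+2i'}$ has mean at most $Ct\log t$. By the Cauchy--Schwarz and Jensen inequalities, $\E|\mathcal R|\ge\E[t^2/Z]\ge ct/\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Split the particles into two independent families of density $\lambda/2$. Let $A$ be the set activated by time $Cg(L)$ using only the first family and the planted particle, with $C$ large. It suffices to find $t=O(g(L))$ such that w.h.p.\ Lemma~\ref{lem:sweep} applies to $A$, with the right side of \eqref{eq:sweep} being $\gg\log L$. Indeed, given such an $A$, the probability that no particle of the second family born in $A$ visits $y$ within $4t$ steps is
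\[
\exp\Big(-\frac\lambda2\sum_{x\in A}\mathbf P_x(\tau_y\le4t)\Big)=o(L^{-d}),
\]
and a union bound over $y$ finishes the proof.

We apply \eqref{eq:active} with $\eta=1/20$ to $2^d$ positions of $\Lambda$: in each coordinate, the origin is placed either one tenth or nine tenths of the way along the side. The tiles of these cubes together cover the torus, so it is enough to verify the hypothesis of Lemma~\ref{lem:sweep} within each of them.

\emph{Case $\alpha\ge d$.} Let $j=\lceil2d\log L\rceil$. By Lemma~\ref{lem:peierls}(ii) and a union bound, w.h.p.\ $\Gamma$ meets every cube of $j^d$ blocks in $\Lambda$. So we may take $h=rnj$, $\gamma=h^{-d}$ and $t=\lceil h^{s+2}\rceil$.

\emph{Case $\alpha<d$.} Put $\mu=\alpha/d$ and $\nu=d(\kappa-1)$, so that $\kappa=2/(1+\mu)$. Since $1/\Delta=1-\log_2(1+\mu)\le1-\mu$,
\[
\frac{\alpha\kappa^2}{\nu}=\frac{4\mu}{(1+\mu)(1-\mu)}<\frac{1+\mu}{1-\mu}\le2\Delta-1.
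\]
Choose $\theta>1/\nu$ with $\alpha\kappa^2\theta<2\Delta-1$. Let $k_0$ be the first index with $n_{k_0}\ge(\log L)^\theta$. For large $L$ we have $1\le k_0<k_1$ and $n_{k_0+1}\le(\log L)^{\kappa^2\theta}$.

For $k_0\le k<k_1$ we have $\eps_kN_k=n_k^{\nu-o(1)}\gg\log L$. There are at most $2L^d$ boxes in total, so by \eqref{eq:rec}, w.h.p.\ all boxes of levels $k_0+1,\dots,k_1$ are nice, as is $\Lambda$. Descending one level at a time with \eqref{eq:dist}, we reach the whole core of every $(k_0+1)$-box from $S$ in at most $\sum_{k\le k_1}2^{k+1}N=O(g(L))$ edges. So we may take $h=rn_{k_0+1}$, $\gamma=1/2$ and $t=\lceil(\log L)^\Delta\rceil$. Both $t$ and $t^2h^{-\alpha}$ are then at least $(\log L)^{1+c}$, as required.
\end{proof}

\section{Lower Bound on Activation Time}

The argument is that of Trapman \cite{Tr} and Biskup \cite{B11}, as adapted in \cite{AHS}. We use a direct conditioning in place of Reimer's inequality.

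\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $y\ne z$, write $y\to z$ if a particle born at $y$ visits $z$ within $\ell$ steps. One of its steps must have length at least $|y-z|/\ell$, so $\P(y\to z)\le C|y-z|^{-s}$. Let $D$ be the directed distance for these edges, so that $\AT(x)\ge D(o,x)$, and let $v_m=\sum_x\P(D(o,x)\le m)$.

If $x\ne o$ and $D(o,x)\le m$, a geodesic to $x$ has an edge $y\to z$ of length at least $|x|/m$, with $D(o,y)=i<m$, say. Reveal the particles born at vertices $w$ with $D(o,w)<i$. This decides whether $D(o,y)=i$. The edge $y\to z$ and the rest of the geodesic use particles from disjoint sets of unrevealed vertices. Summing over $i,y,z$ and using translation invariance gives
\begin{equation}\label{eq:lb}
\P(D(o,x)\le m)\le C(m/|x|)^s\sum_{i+j=m-1}v_iv_j.
\end{equation}
For $R\ge1$ we have $\sum_x\min(1,(R/|x|)^s)\le CR^d$. Hence $f(m)=\log v_m$ satisfies $f(0)=0$ and
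\[
f(m)\le C_1\log(2m)+\frac\kappa2\max_{i+j=m-1}\big(f(i)+f(j)\big).
\]

Put $\zeta=1/\Delta$, so that $\kappa=2^\zeta$. We show by induction that $f(m)\le C_3m^\zeta-C_2\log(2m)$ for $m\ge1$. Choose $C_2>C_1/(\kappa-1)$, and then $m_*$ such that $\kappa C_2\log(m/2)\ge(C_1+C_2)\log(2m)$ for $m\ge m_*$. A large $C_3$ covers $m<m_*$, so let $m\ge m_*$. If $i,j\ge m/4$, the induction step follows from $\frac\kappa2(i^\zeta+j^\zeta)\le m^\zeta$ and the choice of $m_*$. Otherwise strict concavity gives $\frac\kappa2(i^\zeta+j^\zeta)\le(1-c)m^\zeta$, and $cC_3m^\zeta\ge(C_1+C_2)\log(2m)$ if $C_3$ is large.

Thus \eqref{eq:lb} is at most $Cm^{s+1}e^{2C_3m^\zeta}|x|^{-s}$. For $m=\lfloor c_1(\log|x|)^\Delta\rfloor$ with $2C_3c_1^\zeta<\alpha$, this is summable in $x$. By the Borel--Cantelli lemma, $\AT(x)>c_1(\log|x|)^\Delta$ for all but finitely many $x$. The theorem follows with $c=2^{-\Delta}c_1$.
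\end{proof}

\appendix

\section{Heat Kernel Estimates}\label{app:heat}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
For (i), step first to a nearest neighbor of $o$ other than $y$, and then to $y$.

The other parts are a routine Fourier computation. For $\theta\in[-\pi,\pi]^d$ let $\phi(\theta)=\sum_zQ(o,z)\cos(\theta\cdot z)$, so that
\[
p_t(y)=(2\pi)^{-d}\int\phi(\theta)^{2t}\cos(\theta\cdot y)\,d\theta.
\]
Let $w(u)=u^{\min(\alpha,2)}$ if $\alpha\ne2$, and $w(u)=u^2\log(10/u)$ if $\alpha=2$. We claim that
\begin{equation}\label{eq:symbol}
c\,w(|\theta|)\le1-\phi(\theta)^2\le C\,w(|\theta|).
\end{equation}
Let $0<|\theta|\le1/d$ and $R=1/(d|\theta|)$. In the sum $1-\phi(\theta)=\sum_zQ(o,z)(1-\cos(\theta\cdot z))$, the terms with $|z|\le R$ contribute, up to constant factors,
\[
\sum_{0<|z|\le R}|z|^{-s}(\theta\cdot z)^2\asymp|\theta|^2\sum_{1\le j\le R}j^{1-\alpha}\asymp w(|\theta|).
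\]
The other terms contribute between $0$ and $CR^{-\alpha}\le Cw(|\theta|)$. Since $Q(o,z)>0$ for all $z\ne o$, we have $\phi>-1$ everywhere and $\phi<1$ away from $0$. Compactness now gives \eqref{eq:symbol}.

By \eqref{eq:symbol}, $p_t(o)\le\int e^{-ctw(|\theta|)}d\theta\le Ct^{-d/\min(\alpha,2)}$. In both of our cases $\min(\alpha,2)\le d$, which proves (iii).

For (ii), let $R$ now be large, $t=\lceil1/w(1/R)\rceil$, and $G(\xi)=\phi(\xi/R)^{2t}\ge0$. The function $w(u)/u^{\min(\alpha,1)}$ is nondecreasing on $(0,\pi]$. So \eqref{eq:symbol} gives $G(\xi)\ge c$ for $|\xi|\le1$, and $G(\xi)\le\exp(-c|\xi|^{\min(\alpha,1)})$ for $1\le|\xi|\le\pi R$. Using $\cos u\ge1-|u|$,
\[
(2\pi R)^dp_t(y)=\int_{|\xi|\le\pi R}G(\xi)\cos(\xi\cdot y/R)\,d\xi\ge c-C|y|/R.
\]
Take $R$ to be a large constant multiple of $h$.
\end{proof}

\section{Percolation}\label{app:perc}

Here paths are nearest-neighbor paths. A set is \textbf{$*$-connected} if it is connected under steps of $\ell^\infty$-length one. Facts like the next lemma go back to Deuschel and Pisztora \cite{DP}, and the parity proof is Tim\'ar's \cite{Ti}.

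\begin{lemma}\label{lem:cut}
Let $H,H'$ be cubes contained in a cube $V$. If $F\subseteq V$ is minimal among the sets that meet every path in $V$ from $H$ to $H'$, then $F$ is $*$-connected.
\end{lemma}

\begin{proof}
Add a vertex $x$ adjacent to all of $H$ and a vertex $x'$ adjacent to all of $H'$. Modulo $2$, every cycle is a sum of unit squares and of triangles formed by $x$ with an edge of $H$, or by $x'$ with an edge of $H'$. Split $F$ into nonempty parts $F_1,F_2$. Let $U$ be the component of $x$ after deleting $F$, and let $E_i$ be the set of edges between $U$ and $F_i$. Then $E_1\cup E_2$ is the edge boundary of $U$.

By minimality there is a path $P_i$ from $x$ to $x'$ avoiding $F_i$. The path $P_1$ has no edge in $E_1$, while $P_2$ has an odd number. So one of the squares or triangles that sum to $P_1+P_2$ has an odd number of edges in $E_1$. It has an even number in $E_1\cup E_2$, hence it meets both $F_1$ and $F_2$. These sets are therefore at distance one.
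\end{proof}

The next proof detours around closed clusters, as in Antal and Pisztora \cite{AP}.

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
Put $a=9^d$. Traversing a spanning tree shows that at most $a^k$ $*$-connected sets of size $k$ contain a given site. Call a cube $H$ \textbf{free} if there is no finite $*$-connected set $F$ of closed sites such that $H\cup F$ fits in a cube of side $|F|$. For small $q$, a cube of side $j$ fails to be free with probability at most
\[
\sum_{k\ge j}(2k)^d(aq)^k\le\eta^j.
\]
This applies in particular to single sites.

Let $E$ be the event that at least $(1-2\eta)m^d$ sites of $V$ are free, and that every $*$-connected subset of $V$ of size at least $m$ has at least half of its sites open. The first condition holds w.h.p.\ by the ergodic theorem. The second fails with probability at most $m^d\sum_{k\ge m}(2a\sqrt q)^k=o(1)$.

We claim that, on $E$, any two free cubes $H,H'\subseteq V$ are joined by an open path in $V$ with at most $2d3^dm$ sites. The lemma follows by letting $\Gamma$ be the set of sites joined by such a path to the lexicographically first free site of $V$.

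Take a path $P$ in $V$ from $H$ to $H'$ with at most $dm$ sites. Let $W$ be the smallest superset of $P$ that contains every closed site of $V$ within distance one of $W$. Then $W$ is $*$-connected and its open sites lie on $P$, so $|W|\le2dm$ on $E$. Let $O$ be the set of open sites of $V$ within distance one of $W$. Since $|O|\le3^d|W|$, it suffices to join $H$ to $H'$ inside $O$.

If this is impossible, $V\setminus O$ contains a minimal set $F$ as in Lemma~\ref{lem:cut}. This set is $*$-connected and meets $P\subseteq W$. Any site of $F$ within distance one of $W$ is closed, and so belongs to $W$. It follows that all of $F$ is closed, whence $|F|<m$ on $E$.

Enclose $F$ in a cube $B$ of side $|F|$. As $H$ and $H'$ are free, each has a site outside $B$. The set $V\setminus B$ is connected: it is a union of full coordinate slices of $V$, with at least one in each of the $d\ge2$ directions. So some path in $V$ from $H$ to $H'$ avoids $F$, a contradiction.
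\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} O.~S.~M. Alves, F.~P. Machado and S.~Yu. Popov. The shape theorem for the frog model. \emph{Ann. Appl. Probab.} 12 (2002).

\bibitem{AHS} O.~Angel, J.~Hermon and Y.~Shi. The heavy-tailed frog model. arXiv:2608.00399 (2026).

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996), 1036--1048.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. Long cycles in subgraphs of (pseudo)random directed graphs. \emph{J. Graph Theory} 70 (2012). arXiv:1009.3721.

\bibitem{BFHM} I.~Benjamini, L.~R. Fontes, J.~Hermon and F.~P. Machado. On an epidemic model on finite graphs. \emph{Ann. Appl. Probab.} 30 (2020). arXiv:1610.04301.

\bibitem{B04} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32 (2004). arXiv:math/0304418.

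\bibitem{B11} M.~Biskup. Graph diameter in long-range percolation. \emph{Random Structures Algorithms} 39 (2011). arXiv:math/0406379.

\bibitem{BL} M.~Biskup and J.~Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55 (2019). arXiv:1705.10380.

\bibitem{DP} J.-D. Deuschel and A.~Pisztora. Surface order large deviations for high-density percolation. \emph{Probab. Theory Related Fields} 104 (1996), 467--482.

\bibitem{NS} C.~M. Newman and L.~S. Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{Ti} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013). arXiv:0711.1713.

\bibitem{Tr} P.~Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38 (2010). arXiv:0901.0661.

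\end{thebibliography}

\end{document}
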